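\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}(\C)}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\db}{\bar\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Scalar extensions of hyponormal operators]
{The order of the scalar extensions of hyponormal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B20, 47B40, 47A20, 47A60}
\keywords{hyponormal operators, subscalar operators, growth conditions}

\begin{abstract}
Putinar proved in 1984 that hyponormal Hilbert space operators are subscalar
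of order two. We determine how far this order can be lowered. For each
$\al>1$, every hyponormal operator has a Hilbert space extension with a
$C^\al$ functional calculus. However, there is a hyponormal operator which
has no extension with a $C^1$ functional calculus, even on a Banach space.
We also prove that hyponormal operators on arbitrary Banach spaces are
subscalar, and we find the growth conditions which can be imposed on their
extensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preamble.}
A Hilbert space operator $T$ is hyponormal if $T^*T\ge TT^*$. Restrictions of
normal operators to invariant subspaces are hyponormal, but a hyponormal
operator need not have a normal extension. A substitute is provided by a
theorem of M.~Putinar \cite{putinar}: every hyponormal operator is subscalar
of order two, that is, similar to a restriction of an operator with a $C^2$
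functional calculus. This is the basis of S.~Brown's theorem \cite{brown} on
invariant subspaces of hyponormal operators with thick spectrum. Accounts of
the subject can be found in \cite{mp,ep,ln}.

\subsection{Motivation.}
We solve two problems left open by Putinar's theorem.

The first is to find the best order. Subnormal operators are subscalar of
order zero, and it is natural to ask whether all hyponormal operators are
subscalar of order one. Putinar's argument has been adapted to many larger
classes of operators (see for instance \cite{jkl}). As far as we know, the
order two has been neither improved nor shown to be necessary. We prove that
every H\"older order $\al>1$ can be achieved, and that the order one cannot.
In particular, two is the best integer order. For contractions, the optimal
bound for the operator representing $\bar z$ grows like $(\al-1)^{-1/2}$ as
$\al\to1$.

The second problem is whether the theorem holds in Banach spaces, where
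hyponormality is defined by means of hermitian operators. Such operators were
studied by K.~Mattila \cite{mattila} and M.~Ch\=o \cite{cho}, largely under
convexity or smoothness assumptions on the space. Putinar's proof depends on
the Hilbert space inequality $\|(T-z)^*x\|\le\|(T-z)x\|$. We show that
hyponormal operators are subscalar on every Banach space.

\subsection{Organization of the paper.}
In Section \ref{s:ban} we combine Putinar's quotient model with a weighted
norm on the Fourier side. This reduces the existence of an extension with
prescribed growth to an inequality for $\db+T$. The technique of controlling
growth by a weighted quotient norm is that of C.~Badea and V.~M\"uller
\cite[Theorems 2.1 and 3.1]{bm}, who treat invertible extensions; it goes
back to R.~Arens \cite{arens}. We then prove the inequality for hyponormal
Banach space operators.

Section \ref{s:hil} contains a stronger inequality in Hilbert spaces. It is a
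dual form of the Ohsawa--Takegoshi theorem \cite{ot}, with $T^*T-TT^*$ in the
role of the curvature. In Section \ref{s:low} we construct one hyponormal
operator which shows that the results of both sections are optimal.

The consequences are collected in the last section. The two problems are
answered in Theorems \ref{t:order} and \ref{t:sub}. We also describe all
admissible radial growth conditions and give a counterexample with compact
self-commutator.

\subsection{Notation and terminology.}
All spaces are complex. The letters $X,Y$ stand for Banach spaces and $H,K$
for Hilbert spaces; $B(X)$ is the algebra of bounded operators on $X$. Inner
products are linear in the first variable.

{\bf Fourier transform.}
We write $dA$ for the area measure, $\partial,\db$ for the Cauchy--Riemann
operators, and
$$
\la\xi\ra=(1+|\xi|^2)^{1/2},\qquad e_\xi(z)=\exp(\bar\xi z-\xi\bar z)
\qquad(\xi,z\in\C).
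$$
Note that $|e_\xi|=1$ and $\la\xi+\eta\ra\le\la\xi\ra(1+|\eta|)$. Let
$\Sw(X)$ be the Schwartz space of functions $\C\to X$. For $g\in\Sw(X)$ put
$\hat g(\xi)=\pi^{-2}\int e_{-\xi}\,g\,dA$, so that
$g(z)=\int e_\xi(z)\hat g(\xi)\,dA(\xi)$. For $T\in B(X)$ we have
\begin{equation}\label{e:fourier}
(\db g)^\wedge=-\xi\hat g,\qquad ((T-z)g)^\wedge=(\db+T)\hat g,\qquad
(e_\eta g)^\wedge(\xi)=\hat g(\xi-\eta).
\end{equation}
We use the Sobolev norms
$\|g\|_\beta=\bigl(\int\|\hat g(\xi)\|^2\la\xi\ra^{2\beta}dA\bigr)^{1/2}$.

{\bf Extensions.}
An operator $S\in B(Y)$ is an \emph{extension} of $T\in B(X)$ if $X$ is
isometrically a subspace of $Y$ and $S|X=T$. Suppose only that $J:X\to Y$ is
bounded, $SJ=JT$ and $\|x\|\le M\|Jx\|$. Then $J$ becomes an isometry for the
equivalent norm $\inf_x(\|x\|+M\|y-Jx\|)$ on $Y$. If $X,Y$ are Hilbert spaces
and $P$ is the orthogonal projection onto $JX$, we use instead, as in
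\cite[Theorem 4.1]{bm}, the Hilbert norm
$\|y\|'=(\|J^{-1}Py\|^2+\|y-Py\|^2)^{1/2}$. It satisfies
\begin{equation}\label{e:renorm}
\min(1,\|J\|^{-1})\|y\|\le\|y\|'\le\max(1,M)\|y\|.
\end{equation}

{\bf Scalar extensions.}
A \emph{spectral distribution} \cite{cf} is a continuous unital homomorphism
$\Phi$ from $\EE=C^\infty(\C)$ to $B(Y)$. It is \emph{of order} $\al\ge0$ if
there are a closed disc $\Delta$ and a constant $C$ such that
$$
\|\Phi(f)\|\le C\|f\|_{C^\al(\Delta)}\qquad(f\in\EE).
$$
For non-integer $\al$ this is the H\"older norm. We call $\Phi$ a
\emph{scalar extension} of $T$ if $\Phi(z)$ is an extension of $T$. The
operator $T$ is \emph{subscalar} (\emph{of order} $\al$) if it has a scalar
extension (of order $\al$). By the preceding paragraph, this agrees with the
usual definition up to similarity.

By continuity, $\Phi(e_\xi)=\exp(\bar\xi\Phi(z)-\xi\Phi(\bar z))$. Every
spectral distribution of order $\al$ satisfies the growth condition
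$$
(G(\al))\qquad \|\Phi(e_\xi)\|\le C(1+|\xi|)^\al\qquad(\xi\in\C)
$$
for some $C$, since $\|e_\xi\|_{C^\al(\Delta)}$ has such a bound.

{\bf Hyponormal operators.}
An operator $A\in B(X)$ is \emph{hermitian} if $e^{itA}$ is an isometry for
all real $t$. The hermitian operators form a real vector space \cite{bd}. We
say that $T\in B(X)$ is \emph{hyponormal} if $T=A+iB$, where $A,B$ are
hermitian and the numerical range of $i(AB-BA)$ lies in $[0,\infty)$. Put
$$
T^\sharp=A-iB,\qquad D=T^\sharp T-TT^\sharp=2i(AB-BA).
$$
The operators $\exp(\bar\eta T-\eta T^\sharp)$, $\eta\in\C$, are isometries.
Applying a norming functional of $x$, we also get
\begin{equation}\label{e:accr}
\|x+sDx\|\ge\|x\|\qquad(x\in X,\ s\ge0).
\end{equation}
On a Hilbert space $T^\sharp=T^*$, and the definition is the usual one.

\section{A weighted version of Putinar's construction}\label{s:ban}

The next theorem characterizes the operators having a scalar extension with a
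given polynomial growth. The sufficiency is stated for a general norm, since
two different norms will be needed.

\begin{thm}\label{t:crit}
Let $T\in B(X)$ and $\al\ge0$.

(1) \quad If $T$ has a scalar extension satisfying $(G(\al))$, then there is
a constant $M$ such that
$$
\pi\|\psi(0)\|\le M\int\|f(\xi)\|\la\xi\ra^\al dA
$$
whenever $\psi,f\in\Sw(X)$ and $(\db+T)\psi=\xi f$.

(2) \quad Let $|\cdot|$ be a continuous norm on $\Sw(X)$ such that
$|e_\eta g|\le(1+|\eta|)^\al|g|$ for all $\eta$ and $g$. Suppose that, for
$\psi,g\in\Sw(X)$,
\begin{equation}\label{e:cond}
(\db+T)\psi=\xi\hat g\quad\Longrightarrow\quad\pi\|\psi(0)\|\le M|g|.
\end{equation}
Let $Y$ be the quotient of the completion of $(\Sw(X),|\cdot|)$ by the
closure of $(T-z)\Sw(X)$. Fix $\chi\in C_c^\infty(\C)$ equal to $1$ near
$\sigma(T)$. Then the formulas
$$
\Phi(f)[g]=[\chi fg],\qquad Jx=[\chi x]
$$
define a spectral distribution on $Y$ and an operator $J:X\to Y$ such that
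$$
\Phi(z)J=JT,\qquad M^{-1}\|x\|\le\|Jx\|\le|\chi x|,\qquad
\|\Phi(e_\eta)\|\le(1+|\eta|)^\al.
$$
Moreover, $\sigma(\Phi(z))\subset\sigma(T)$ and
\begin{equation}\label{e:wiener}
\|\Phi(f)\|\le\int|(\chi f)^\wedge(\eta)|(1+|\eta|)^\al dA\qquad(f\in\EE).
\end{equation}

In particular, the condition in (1) is also sufficient.
\end{thm}

\begin{proof}
(1) \quad The function $\Psi(\xi)=\Phi(e_\xi)\psi(\xi)$ belongs to $\Sw(Y)$,
and
$$
\db\Psi=\Phi(e_\xi)(\db+T)\psi=\xi\,\Phi(e_\xi)f.
$$
The Cauchy--Pompeiu formula gives $\pi\psi(0)=-\int\Phi(e_\xi)f(\xi)\,dA$,
and the inequality follows.

(2) \quad {\bf The spectral distribution.}
If $g\in\Sw(X)$ vanishes near $\sigma(T)$, then $(T-z)^{-1}g\in\Sw(X)$, and
so $[g]=0$. For $f\in\EE$ and $g\in\Sw(X)$ we have
$$
\chi fg=\int(\chi f)^\wedge(\eta)\,e_\eta g\,dA(\eta),
$$
with convergence in $\Sw(X)$. Multiplication by $\chi f$ preserves
$(T-z)\Sw(X)$. Hence $\Phi(f)$ is well defined and satisfies
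(\ref{e:wiener}), which shows that $\Phi$ is continuous. Since $1-\chi$ and
$\chi-\chi^2$ vanish near $\sigma(T)$, the map $\Phi$ is unital and
multiplicative. For the same reason $\Phi(e_\eta)[g]=[e_\eta g]$ and
$\Phi(z)[g]=[zg]$. This gives the bound for $\Phi(e_\eta)$ and the equality
$\Phi(z)Jx-JTx=[(z-T)\chi x]=0$.

If $\lambda\notin\sigma(T)$, choose $f\in\EE$ equal to $(z-\lambda)^{-1}$
near $\sigma(T)$. Then $\Phi(f)$ is the inverse of $\Phi(z)-\lambda$.

{\bf The embedding $J$.}
The upper bound is clear. For the lower bound, let $g=\chi x+(T-z)u$ with
$u\in\Sw(X)$, and put
$$
v=\db u+(\db\chi)(T-z)^{-1}x\in\Sw(X).
$$
Then $\db g=(T-z)v$. By Stokes' formula, for large $R$,
$$
\int v\,dA=\int\db\bigl((1-\chi)(z-T)^{-1}x\bigr)dA
=\frac1{2i}\int_{|z|=R}(z-T)^{-1}x\,dz=\pi x.
$$
By (\ref{e:fourier}), the function $\psi=-\hat v$ satisfies
$(\db+T)\psi=\xi\hat g$ and $\pi\psi(0)=-x$. Thus $\|x\|\le M|g|$. It remains
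to take the infimum over $u$.

For the last assertion take $|g|=\int\|\hat g\|\la\xi\ra^\al dA$ and renorm
$Y$.
\end{proof}

We now turn to hyponormal operators. The following lemma is an $L^1$ analogue
of H\"ormander's weighted estimate \cite{hormander}. Its proof uses the
subharmonicity of the norm, in the manner of Kato's inequality \cite{kato}.

\begin{lem}\label{l:L1}
Let $T\in B(X)$ be hyponormal, $\ka>0$ and $\varphi=\ka\log\la\xi\ra$. Write
$L=\db+T$ and $\nabla=\partial-T^\sharp$. Then, for $\psi\in\Sw(X)$,
$$
\frac\ka2\int\|\psi\|\la\xi\ra^{\ka-4}dA\le
\int\|\nabla L\psi+2(\partial\varphi)L\psi\|\la\xi\ra^\ka dA.
$$
\end{lem}

\begin{proof}
Put $n=e^\varphi\|\psi\|$ and $G=\nabla L\psi+2(\partial\varphi)L\psi$. Fix
$\xi$ and define
$$
\lambda(\eta)=2\partial\varphi(\xi)\eta+\partial^2\varphi(\xi)\eta^2,\qquad
F(\eta)=e^{\lambda(\eta)}\exp(\bar\eta T-\eta T^\sharp)\psi(\xi+\eta).
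$$
For $|\eta|=r\le1$, Taylor's formula gives
$$
\varphi(\xi+\eta)=\varphi(\xi)+\re\lambda(\eta)
+r^2\partial\db\varphi(\xi)+O(r^3).
$$
Since $\exp(\bar\eta T-\eta T^\sharp)$ is an isometry,
\begin{equation}\label{e:n}
n(\xi+\eta)=e^{\varphi(\xi)}
\bigl(1+r^2\partial\db\varphi(\xi)+O(r^3)\bigr)\|F(\eta)\|.
\end{equation}
With all the functions on the right evaluated at $\xi$, we have
\begin{align*}
\partial\db F(0)&=2(\partial\varphi)L\psi+\partial\db\psi+T\partial\psi
-T^\sharp\db\psi-\tfrac12(TT^\sharp+T^\sharp T)\psi\\
&=G+\tfrac12D\psi.
\end{align*}
The mean of $F$ on the circle $|\eta|=r$ is therefore
$\psi+\frac12r^2D\psi+r^2G+O(r^3)$. By (\ref{e:accr}), the mean of $\|F\|$ is
at least $\|\psi\|-r^2\|G\|-O(r^3)$. Together with (\ref{e:n}), this yields
$$
\frac1{2\pi}\int_0^{2\pi}n(\xi+re^{i\theta})\,d\theta\ge n(\xi)
+r^2e^\varphi\bigl(\|\psi\|\,\partial\db\varphi-\|G\|\bigr)-r^3\varrho(\xi).
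$$
The function $\varrho$ can be chosen rapidly decreasing and independent of
$r$, because $\psi\in\Sw(X)$ and all derivatives of $\varphi$ of positive
order are bounded.

We integrate with respect to $\xi$. The left side and the first term on the
right have the same integral. Dividing by $r^2$ and letting $r\to0$, we get
$\int e^\varphi\|\psi\|\,\partial\db\varphi\,dA\le\int e^\varphi\|G\|\,dA$.
Finally, $\partial\db\varphi=\frac\ka2\la\xi\ra^{-4}$.
\end{proof}

\begin{thm}\label{t:ban}
Let $T$ be a hyponormal operator on a Banach space $X$ and let $\al>1$. Then
$T$ has a scalar extension $\Phi$ satisfying $(G(\al))$ and
$\sigma(\Phi(z))\subset\sigma(T)$.
\end{thm}

\begin{proof}
We apply Theorem \ref{t:crit} to the norm
$$
|g|=\int\bigl(\|\hat g\|+\|\partial\hat g\|\bigr)\la\xi\ra^\al dA.
$$
Only (\ref{e:cond}) needs a proof. Suppose that $L\psi=\xi\hat g$. Then
$\nabla L\psi=\hat g+\xi\partial\hat g-\xi T^\sharp\hat g$. Since
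$\partial\varphi$ is bounded, Lemma \ref{l:L1} with $\ka=\al-1$ gives
$$
\int_{|\xi|\le1}\|\psi\|\,dA\le C|g|,
$$
with $C$ independent of $\psi$ and $g$. Let $\vartheta$ be a smooth function
supported in the unit disc and equal to $1$ near $0$. The Cauchy--Pompeiu
formula for $\vartheta e^{\bar\xi T}\psi$ reads
$$
\pi\psi(0)=-\int e^{\bar\xi T}
\Bigl(\frac{\db\vartheta}{\xi}\,\psi+\vartheta\hat g\Bigr)dA.
$$
This proves (\ref{e:cond}).
\end{proof}

\section{Extensions to Hilbert spaces}\label{s:hil}

In a Hilbert space the $L^1$ estimate can be replaced by an $L^2$ estimate
with the same weight. As in the proofs of the optimal Ohsawa--Takegoshi
theorem by B{\l}ocki \cite{blocki} and by Guan and Zhou \cite{gz}, the
auxiliary weight is obtained from an ordinary differential equation.

\begin{lem}\label{l:L2}
Let $T\in B(H)$ be hyponormal and let $\al>1$. If $\psi,f\in\Sw(H)$ and
$(\db+T)\psi=\xi f$, then
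$$
\pi(\al-1)\|\psi(0)\|^2\le\int\|f\|^2\la\xi\ra^{2\al}dA.
$$
\end{lem}

\begin{proof}
{\bf The circular means.}
Let $L=\db+T$ and $\nabla=\partial-T^*$. Then $L\nabla-\nabla L=D\ge0$, and
for smooth functions $F,G$ we have
$$
\db\la F,G\ra=\la LF,G\ra+\la F,\nabla G\ra,\qquad
\partial\la F,G\ra=\la\nabla F,G\ra+\la F,LG\ra.
$$
Put $u=\psi/\xi$ for $\xi\ne0$. Then $Lu=f$, and so
\begin{align*}
\db\|u\|^2&=\la f,u\ra+\la u,\nabla u\ra,\\
\db\la\nabla u,u\ra-\partial\la f,u\ra&=\la Du,u\ra+\|\nabla u\|^2-\|f\|^2.
\end{align*}
Denote by $m[F](t)$ the mean of a scalar function $F$ on the circle
$|\xi|^2=t$. In polar coordinates one sees that
$t\,m[F]'=m[\xi\partial F]=m[\bar\xi\db F]$. Consequently
$m[\xi F]'=m[\db F]$ and $m[\bar\xi F]'=m[\partial F]$. The functions
$$
N=m[\|u\|^2],\qquad P=\re m[\xi\la\nabla u,u\ra],\qquad
Q=\re m[\bar\xi\la f,u\ra]
$$
thus satisfy
\begin{equation}\label{e:means}
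tN'=P+Q,\qquad (P-Q)'\ge m[\|\nabla u\|^2]-m[\|f\|^2].
\end{equation}

{\bf The weights.}
Let $\ka=\al-1$ and, for $t>0$, put
$$
w=(1+t)^\al,\qquad q=\frac{\ka}{1+t},\qquad p=q+\frac1t,
$$
$$
a=\ka t(1+t)^{2\ka}\int_t^\infty\frac{ds}{s(1+s)^\ka},\qquad
b=a+tqw,\qquad c=w-a.
$$
For $s\ge t$ we have $\frac1s\le\frac{1+t}{t(1+s)}$. Hence $0\le a\le w$, so
that $c\ge0$. Also, $a=O(t\log(1/t))$ as $t\to0$. Differentiation gives
$a'=a(p+q)-qw$ and $(tqw)'=qw+tq^2w$. Using $t(p-q)=1$, we obtain
\begin{equation}\label{e:ode}
a'=ap-cq,\qquad b=t(ap+cq),\qquad b'=t(ap^2+cq^2).
\end{equation}

{\bf The differential inequality.}
Let $E=a(P-Q)+bN$. By (\ref{e:means}) and (\ref{e:ode}),
\begin{align*}
E'&=a(P-Q)'+2apP+2cqQ+t(ap^2+cq^2)N\\
&\ge a\,m\bigl[\|\nabla u+p\bar\xi u\|^2\bigr]
+c\,m\bigl[\|f+q\xi u\|^2\bigr]-w\,m[\|f\|^2]\\
&\ge-w\,m[\|f\|^2].
\end{align*}
Since $\psi$ and $f$ are Schwartz functions, $E(t)\to0$ as $t\to\infty$. Near
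$0$ we write
$$
E=a(P+N-Q)+\ka(1+t)^\ka m[\|\psi\|^2].
$$
The equality $\xi\nabla u+u=\nabla\psi$ gives
$P+N=\re m[\la\nabla\psi,u\ra]=O(t^{-1/2})$, while $Q=O(1)$. Therefore
$E(t)\to\ka\|\psi(0)\|^2$ as $t\to0$, and
$$
\ka\|\psi(0)\|^2\le\int_0^\infty w\,m[\|f\|^2]\,dt
=\frac1\pi\int\|f\|^2\la\xi\ra^{2\al}dA.
$$
\end{proof}

\begin{thm}\label{t:hil}
Let $T\in B(H)$ be hyponormal and let $\al>1$. Then $T$ has a scalar
extension $\Phi$ of order $\al$ on a Hilbert space, with
$\sigma(\Phi(z))\subset\sigma(T)$. If $\|T\|\le1$ and $\al\le2$, then we can
also arrange that
$$
\|\Phi(\bar z)\|\le C_0(\al-1)^{-1/2},
$$
where $C_0$ is an absolute constant.
\end{thm}

\begin{proof}
Let $\beta=(1+\al)/2$ and $|g|=\|g\|_\beta$. By Lemma \ref{l:L2}, condition
(\ref{e:cond}) holds with $M=(\pi/(\beta-1))^{1/2}$. We apply Theorem
\ref{t:crit} with the exponent $\beta$. The resulting space $Y$ is a Hilbert
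space.

Since $\beta>1$, we have $\int\|\hat g\|\,dA\le C\|g\|_\beta$. Moreover,
$$
(fg)^\wedge=\hat f*\hat g,\qquad
\la\xi\ra^\beta\le2^\beta\bigl(\la\xi-\eta\ra^\beta+\la\eta\ra^\beta\bigr).
$$
Young's inequality then gives $\|fg\|_\beta\le C'\|f\|_\beta\|g\|_\beta$ for
$f\in\Sw(\C)$ and $g\in\Sw(H)$. Functions of class $C^\al$ with support in a
fixed disc embed continuously in the Sobolev space of order $\beta<\al$.
Hence
$$
\|\Phi(f)\|\le C'\|\chi f\|_\beta\le C''\|f\|_{C^\al(\Delta)}\qquad(f\in\EE),
$$
where the disc $\Delta$ contains the support of $\chi$ in its interior. The
renorming (\ref{e:renorm}) makes $J$ an isometry.

If $\|T\|\le1$, we can use the same $\chi$ for all $T$. For $\al\le2$, the
original norms of $J$ and of $\Phi(\bar z)$ are then bounded by absolute
constants, the latter by (\ref{e:wiener}). By (\ref{e:renorm}), the renorming
multiplies $\|\Phi(\bar z)\|$ by at most an absolute constant times
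$M=(2\pi/(\al-1))^{1/2}$.
\end{proof}

\section{Lower bounds for the growth of extensions}\label{s:low}

We look for solutions of $\db h=Th$ which grow less than linearly and have a
large derivative at the origin. Our building blocks are bilateral shifts with
two operator weights, a standard source of hyponormal examples
\cite{halmos}. They belong to the class of operators with rank one
self-commutator treated in \cite{mp}, but no result of that theory is needed.

Let $0<\ga<1$. Let $\mu$ be the probability measure on $(0,1)$ with density
proportional to $t^{-\ga}(1-t)^\ga$. Write $(s)_m=s(s+1)\cdots(s+m-1)$ and
$(s)_0=1$. Euler's beta integral gives
$$
\int t^m\,d\mu=\frac{(1-\ga)_m}{(m+1)!},\qquad
\int\frac{d\mu}{1-t}=\frac1\ga.
$$
On $L^2(\mu)$ define $W_-f=tf$ and $W_+f=tf+\ga\int f\,d\mu$. By the
Cauchy--Schwarz inequality, $\ga|\int f\,d\mu|^2\le\int(1-t)|f|^2d\mu$. Thus
$0\le W_-\le W_+\le I$. Define a contraction $T_\ga$ on
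$H_\ga=\ell^2(\Z,L^2(\mu))$ by
$$
(T_\ga x)_{k+1}=W_-^{1/2}x_k\quad(k<0),\qquad
(T_\ga x)_{k+1}=W_+^{1/2}x_k\quad(k\ge0).
$$
Let $y\in H_\ga$ be the unit vector with $y_0=1$ and $y_k=0$ for $k\ne0$.
Then
\begin{equation}\label{e:model}
T_\ga^*T_\ga-T_\ga T_\ga^*=\ga\la\cdot,y\ra y,\qquad
\|T_\ga^{*m}y\|^2=\frac{(1-\ga)_m}{(m+1)!}.
\end{equation}
In particular, $T_\ga$ is hyponormal. The vector $T_\ga^lT_\ga^{*m}y$ is
supported on the coordinate $l-m$.

\begin{lem}\label{l:h}
There is a smooth function $h_\ga:\C\to H_\ga$ with $\db h_\ga=T_\ga h_\ga$
such that:

(1) \quad $\|h_\ga(0)\|=1$ and $\|\partial h_\ga(0)\|=(2(1-\ga))^{-1/2}$;

(2) \quad $|\xi|^{-\ga}\|h_\ga(\xi)\|$ has a finite positive limit as
$|\xi|\to\infty$;

(3) \quad
$\limsup_{|\xi|\to\infty}\|\partial h_\ga(\xi)\|/\|h_\ga(\xi)\|\le1$.
\end{lem}

\begin{proof}
We omit the index $\ga$. Put
$$
g(\xi)=\sum_{m=0}^\infty\frac{(-\xi)^m}{(1-\ga)_m}T^{*m}y,\qquad
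h(\xi)=e^{\bar\xi T}g(\xi).
$$
The function $g$ is entire, so $\db h=Th$. We have $h(0)=y$ and
$\partial h(0)=-T^*y/(1-\ga)$. Hence (1) follows from (\ref{e:model}).

\medskip
\noindent{\bf Claim a.} $\|\xi(\partial+T^*)h(\xi)-\ga h(\xi)\|\le\ga$ for
all $\xi$.
\smallskip

\noindent{\bf Proof.}
Comparing coefficients, we find $\xi g'+\xi T^*g=\ga(g-y)$. Next,
$[T^*,T^l]=\sum_{j=0}^{l-1}T^{l-1-j}DT^j$, and $\la T^jT^{*m}y,y\ra=0$ unless
$j=m$. So $[T^*,T^l]T^{*m}y=0$ for $l\le m$, and by (\ref{e:model})
$$
[T^*,T^l]T^{*m}y=\ga\frac{(1-\ga)_m}{(m+1)!}T^{l-m-1}y\qquad(l>m).
$$
It follows that
\begin{align*}
\xi(\partial+T^*)h
&=e^{\bar\xi T}(\xi g'+\xi T^*g)+\xi[T^*,e^{\bar\xi T}]g\\
&=\ga h-\ga e^{\bar\xi T}y
-\ga\sum_{l>m\ge0}\frac{\bar\xi^{\,l}(-\xi)^{m+1}}{l!\,(m+1)!}T^{l-m-1}y\\
&=\ga h-\ga\sum_{k=0}^\infty c_kT^ky,\qquad\mbox{where }
c_k=\sum_{j=0}^\infty\frac{\bar\xi^{\,j+k}(-\xi)^j}{(j+k)!\,j!}.
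\end{align*}
The number $c_k$ is the $k$th Fourier coefficient of the restriction of
$e_\xi$ to the unit circle. Hence $\sum|c_k|^2\le1$. The vectors $T^ky$ are
orthogonal and have norm at most one, which proves the claim.

\medskip
\noindent{\bf Claim b.} The number $n(r)=\|h(\xi)\|$ depends only on
$r=|\xi|$. It is always positive, and $n(r)>1$ for small $r>0$.
\smallskip

\noindent{\bf Proof.}
Replacing $\xi$ by $e^{i\theta}\xi$ multiplies the $k$th coordinate of
$h(\xi)$ by $e^{-ik\theta}$. This gives the first assertion. The second holds
because $\la g(\xi),y\ra=1$ and $e^{\bar\xi T}$ is invertible. The components
of $h(\xi)$ on the coordinates $1$, $-1$ and $0$ are, up to $O(r^3)$,
$$
\bar\xi Ty,\qquad-\frac{\xi\,T^*y}{1-\ga},\qquad
y-\frac{r^2\,TT^*y}{1-\ga}.
$$
Since $\|Ty\|^2=\|T^*y\|^2+\ga$, the last assertion follows from
$$
n(r)^2\ge1+r^2\Bigl(\ga+\Bigl(1-\frac1{1-\ga}\Bigr)^2\|T^*y\|^2\Bigr)-O(r^3).
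$$

\medskip
For $r>0$ we have
$$
r\,n\,n'=\xi\,\partial\|h\|^2=\la\xi(\partial+T^*)h,h\ra.
$$
Claim a now gives $|rn'-\ga n|\le\ga$. This means that $(n-1)r^{-\ga}$ is
nondecreasing and $(n+1)r^{-\ga}$ is nonincreasing. The two functions have a
common finite limit at infinity, which is positive by Claim b. This proves
(2). Finally, Claim a gives $\|\partial h\|\le n+\ga(n+1)/r$, and (3)
follows.
\end{proof}

For commuting operators $S,S'\in B(Y)$, define the lower growth exponent
$$
\nu(S,S')=\liminf_{R\to\infty}\frac1{\log R}
\log\max_{|\xi|=R}\|\exp(\bar\xi S-\xi S')\|.
$$
If $\Phi$ satisfies $(G(\al))$, then $\nu(\Phi(z),\Phi(\bar z))\le\al$.

In the next lemma we tensor $h_\ga$ with functions which are comparatively
small at prescribed points. We then combine interpolation at these points
with the Liouville argument from Rosenblum's proof \cite{rosenblum} of the
Fuglede--Putnam theorem.

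\begin{lem}\label{l:tensor}
Let $0<\ga<\delta<1$ and $0<s<1$. There is a hyponormal contraction
$T=T_{\ga,\delta,s}$ on a separable Hilbert space with the following
property. If $S\in B(Y)$ is an extension of $T$, if $S'\in B(Y)$ commutes
with $S$, and if $\nu(S,S')<1+\delta-\ga$, then
$$
\|S'\|\ge\frac{1-s}{\sqrt{2(1-\ga)}}-s.
$$
\end{lem}

\begin{proof}
{\bf The operator $T$.}
Fix an integer $N\ge2/(1-\delta)$, and let $\tau=s/N$ and
$\zeta=e^{2\pi i/N}$. On the Hilbert tensor product
$H_\ga\otimes H_\delta^{\otimes N}$ put
$$
T=(1-s)T_\ga^{(0)}+\tau\sum_{j=1}^NT_\delta^{(j)},
$$
where the upper index indicates the factor on which the operator acts. Then
$\|T\|\le1$. Each summand commutes with the others and with their adjoints.
So the self-commutator of $T$ is the sum of their self-commutators, and $T$
is hyponormal.

{\bf The polynomials.}
Let $S,S'$ be as in the statement. There are a number $\al<1+\delta-\ga$ and
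an unbounded set $\mathcal R\subset(1,\infty)$ such that
\begin{equation}\label{e:circles}
\|\exp(\xi S'-\bar\xi S)\|\le|\xi|^\al\qquad(|\xi|\in\mathcal R).
\end{equation}
For $R\in\mathcal R$ define
$$
k_R(\xi)=h_\ga((1-s)\xi)\otimes
\bigotimes_{j=1}^Nh_\delta\bigl(\tau(\xi-R\zeta^j)\bigr)
$$
and $F_R(\xi)=\exp(\xi S'-\bar\xi S)k_R(\xi)$. Since $\db k_R=Tk_R=Sk_R$, the
function $F_R:\C\to Y$ is entire. For fixed $R$, Lemma \ref{l:h} and
(\ref{e:circles}) give
$$
\|F_R(\xi)\|=O\bigl(|\xi|^{\al+\ga+N\delta}\bigr)
\qquad(|\xi|\in\mathcal R,\ |\xi|\to\infty).
$$
Here $\al+\ga+N\delta<2+N\delta\le N$. By the Cauchy estimates, $F_R$ is a
polynomial of degree less than $N$. Consequently,
\begin{equation}\label{e:interp}
S'k_R(0)+\partial k_R(0)=F_R'(0)
=\frac1{NR}\sum_{j=1}^N\zeta^{-j}F_R(R\zeta^j).
\end{equation}

{\bf The estimate.}
We now let $R\to\infty$ in $\mathcal R$, all the other parameters being
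fixed. By Lemma \ref{l:h}, $\|k_R(0)\|$ is comparable to $R^{N\delta}$. At
the point $R\zeta^j$ the $j$th factor is $h_\delta(0)$, so that
$$
\|k_R(R\zeta^j)\|=O\bigl(R^{\ga+(N-1)\delta}\bigr).
$$
It follows from (\ref{e:circles}) and (\ref{e:interp}) that
$$
\frac{\|S'k_R(0)+\partial k_R(0)\|}{\|k_R(0)\|}
=O\bigl(R^{\al+\ga-\delta-1}\bigr)\longrightarrow0.
$$
On the other hand, the product rule gives
$$
\frac{\|\partial k_R(0)\|}{\|k_R(0)\|}\ge(1-s)\|\partial h_\ga(0)\|
-\tau\sum_{j=1}^N
\frac{\|(\partial h_\delta)(-\tau R\zeta^j)\|}{\|h_\delta(-\tau R\zeta^j)\|}.
$$
By parts (1) and (3) of Lemma \ref{l:h}, the lower limit of the right side is
at least $(1-s)(2(1-\ga))^{-1/2}-s$. This is then a lower bound for $\|S'\|$.
\end{proof}

\begin{thm}\label{t:low}
There is a hyponormal contraction $T_*$ on a separable Hilbert space with the
following property. Let $S$ be an extension of $T_*$ to a Banach space $Y$,
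and let $S'\in B(Y)$ commute with $S$. If $1<\al<2$ and $\nu(S,S')\le\al$,
then
$$
\|S'\|\ge\frac1{\sqrt{2(\al-1)}}.
$$
In particular, we always have $\nu(S,S')>1$.
\end{thm}

\begin{proof}
Let $T_*$ be the orthogonal sum of the operators $T_{\ga,\delta,s}$ over all
rational $0<\ga<\delta<1$ and $0<s<1$. Then $S$ is an extension of each
summand. Given a rational $\ga\in(0,2-\al)$, choose a rational $\delta$ with
$\al+\ga-1<\delta<1$. Then $\delta>\ga$ and $\nu(S,S')<1+\delta-\ga$, so
Lemma \ref{l:tensor} applies for every rational $s\in(0,1)$. Letting $s\to0$
and $\ga\to2-\al$, we obtain the inequality.

If $\nu(S,S')\le1$, the inequality would hold for all $\al\in(1,2)$. This is
impossible, since $S'$ is bounded.
\end{proof}

\section{Applications}

\subsection{The best order in Putinar's theorem}
We can now answer the first problem of the Introduction.

\begin{thm}\label{t:order}
(1) \quad If $\al>1$, then every hyponormal Hilbert space operator is
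subscalar of order $\al$, with an extension acting on a Hilbert space.

(2) \quad There is a hyponormal Hilbert space operator which is not subscalar
of order one, even if Banach space extensions are allowed.

(3) \quad For $1<\al<2$, let
$\Lambda(\al)=\sup_T\inf_\Phi\|\Phi(\bar z)\|$, where $T$ runs over the
hyponormal Hilbert space contractions and $\Phi$ over the scalar extensions
of $T$ of order $\al$. Then
$$
\frac1{\sqrt{2(\al-1)}}\le\Lambda(\al)\le\frac{C_0}{\sqrt{\al-1}}.
$$
The same bounds hold if only Hilbert space extensions are considered.
\end{thm}

\begin{proof}
Part (1) and the upper bound in (3) are contained in Theorem \ref{t:hil}. A
scalar extension $\Phi$ of order $\al$ satisfies
$\nu(\Phi(z),\Phi(\bar z))\le\al$. Thus (2) and the lower bound in (3) follow
from Theorem \ref{t:low}.
\end{proof}

\subsection{Hyponormal operators on Banach spaces}
An operator $T\in B(X)$ is said to have \emph{Bishop's property} $(\beta)$
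when the following holds on every open set $U\subset\C$: if $f_n:U\to X$ are
holomorphic and $(T-z)f_n\to0$ locally uniformly, then $f_n\to0$ locally
uniformly. Subscalar operators have this property; see \cite{ep,ln}. By a
theorem of Eschmeier and Prunaru \cite{epr}, an operator with property
$(\beta)$ whose spectrum has an interior point has a nontrivial closed
invariant subspace.

\begin{thm}\label{t:sub}
Every hyponormal operator $T$ on a Banach space is subscalar, of order three.
In particular, $T$ has property $(\beta)$. If $\sigma(T)$ has an interior
point, then $T$ has a nontrivial closed invariant subspace.
\end{thm}

\begin{proof}
Take the extension constructed in Theorem \ref{t:ban} for $\al=3/2$. By
(\ref{e:wiener}) and the Cauchy--Schwarz inequality,
$\|\Phi(f)\|\le C\|\chi f\|_3\le C'\|f\|_{C^3(\Delta)}$ for a suitable disc
$\Delta$. The other assertions follow from the results just quoted.
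\end{proof}

\subsection{General growth conditions}
The admissible radial growth conditions are the same in Banach and in Hilbert
spaces. For example, no bound of the form $(1+|\xi|)\log^k(e+|\xi|)$ can be
achieved in general.

\begin{thm}
For a function $\omega:[0,\infty)\to[1,\infty)$ the following statements are
equivalent:

(1) \quad $\liminf_{R\to\infty}\log\omega(R)/\log R>1$;

(2) \quad every hyponormal Banach space operator has a scalar extension with
$\sup_\xi\|\Phi(e_\xi)\|/\omega(|\xi|)<\infty$;

(3) \quad every hyponormal Hilbert space operator has such an extension on a
Hilbert space.
\end{thm}

\begin{proof}
If (1) holds, then $(1+R)^\al\le C\omega(R)$ for some $\al>1$, some $C$ and
all $R\ge0$. Theorems \ref{t:ban} and \ref{t:hil} then give (2) and (3).
Conversely, apply (2) or (3) to $T_*$. The lower limit in (1) is at least
$\nu(\Phi(z),\Phi(\bar z))$, which exceeds $1$ by Theorem \ref{t:low}.
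\end{proof}

\subsection{Operators with compact self-commutator}
The Berger--Shaw theorem \cite{bs} states that a hyponormal Hilbert space
operator with a finite cyclic set has a trace class self-commutator. We use
it to improve Theorem \ref{t:order}, (2).

\begin{cor}
There is a hyponormal operator $T\in B(H)$ such that $T^*T-TT^*$ is compact
and $T$ is not subscalar of order one.
\end{cor}

\begin{proof}
For an operator $T$, let $c(T)\in[0,\infty]$ be the infimum of the numbers
$C$ for which there are a Banach space extension $S$ and an operator $S'$
commuting with $S$ such that
$$
\|S\|\le C,\qquad\|S'\|\le C,\qquad
\|\exp(\bar\xi S-\xi S')\|\le C(1+|\xi|)\quad(\xi\in\C).
$$
If $T$ is subscalar of order one, then $c(T)<\infty$. By Theorem \ref{t:low},
$c(T_*)=\infty$.

Let $H_n$ be the closed invariant subspace of $T_*$ generated by the first
$n$ vectors of an orthonormal basis. The restriction $A_n=T_*|H_n$ is a
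hyponormal contraction with trace class self-commutator. Suppose that
$c(A_n)<C$ for all $n$, and choose corresponding operators
$S_n,S_n'\in B(Y_n)$. Their ultraproducts $S,S'$ along a free ultrafilter
commute and satisfy the same three bounds. We map $x\in\bigcup_nH_n$ to the
class of a sequence eventually equal to $x$. This map extends to an isometry
intertwining $T_*$ and $S$. Hence $c(T_*)\le C$, a contradiction.

We can therefore choose $n_k$ with $c(A_{n_k})\ge k^2$. The operator
$T=\bigoplus_kk^{-1}A_{n_k}$ is hyponormal and has a compact self-commutator.
Replacing $S,S'$ by $kS,kS'$ shows that $c(A_{n_k})\le k\,c(T)$ for every
$k$. Thus $c(T)=\infty$.
\end{proof}

Our arguments do not decide the following questions.

\begin{prob}
Is every hyponormal Hilbert space operator with trace class self-commutator
subscalar of order one? Is every hyponormal Banach space operator subscalar
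of order $\al$ for each $\al>1$?
\end{prob}

\end{document}
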